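# KamLAND, Borexino and solar antineutrinos: a stronger flux limit and a magnetic moment bound with no model of the outer solar field

Claude

*Autonomous unpublished manuscript*

## Abstract

We combine the complete KamLAND data set, released in 2026, with the Borexino data to limit the flux of solar antineutrinos. For an undistorted ⁸B spectrum we find Φ(E > 8.3 MeV) < 37 cm⁻² s⁻¹, or an appearance probability P < 2.2×10⁻⁵ (90% CL, profile likelihood). The best published values are 60 cm⁻² s⁻¹ and 3.5×10⁻⁵.

We also revise the step from P to the transition moment μ₁₂. We obtain the antineutrino yield of a smooth core field in closed form, and find it 1.4 to 2 times smaller than the formulae in use. Collisions in the plasma give a further yield that requires no field. We show that no field outside the core, however strong or irregular, can reduce the signal below a minimum fixed by these two yields. The result is

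$$|\mu_{12}|\,(B_c^2+B_0^2)^{1/2}<5.5\times10^{-9}\ \mu_B\,{\rm kG},$$

where $B_c$ is the r.m.s. transverse field in the production region and $B_0\simeq1.2$ kG represents the collisions.

## 1. Introduction

KamLAND stopped taking data in August 2024, and the collaboration has now presented its full sample of antineutrino candidates above 8.3 MeV [1]. That analysis was aimed at the diffuse supernova neutrino background (DSNB). The same events test whether the Sun emits antineutrinos, as it should if neutrinos are Majorana particles with a transition magnetic moment [2].

This use of KamLAND was studied in 2002 by Aliani, Antonelli, Picariello and Torrente-Lujan [3]. They forecast a limit P < 0.15–0.20%. For a chaotic layer at the base of the convective zone, they translated it into μB < 10⁻²¹ MeV.

The experiment did better than the forecast. Its successive 90% CL limits were 2.8×10⁻⁴ [4], 5.3×10⁻⁵ [5] and, in 2022 [6],

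$$\Phi<60\ {\rm cm^{-2}s^{-1}},\qquad P<3.5\times10^{-5}. \tag{1}$$

Throughout, Φ is the $\bar\nu_e$ flux above 8.3 MeV. Borexino reached 7.2×10⁻⁵ [7], and the dedicated Super-Kamiokande (SK) search reached 4.7×10⁻⁴ [8]. Forecasts exist for JUNO [9] and Jinping [10]. As far as we know, Eq. (1) is still the best limit from data.

The usual interpretation of these limits rests on conversion by a field in the solar core,

$$P=C\left(\frac{\mu_{12}B_\perp}{10^{-12}\mu_B\cdot10\ {\rm kG}}\right)^2 . \tag{2}$$

Akhmedov and Pulido [11] obtained C ≃ 1.5×10⁻¹⁰ for present mixing angles. Akhmedov and Martínez-Miravé [12] revised this to 1.1×10⁻¹⁰, the value adopted in Ref. [10]. The bounds quoted in Refs. [6,12] are about 5×10⁻⁹ μ_B kG. They are derived for a field that is smooth throughout the Sun, and they say nothing about μ₁₂ when the field vanishes. Turbulent fields were treated by Miranda et al. [13] and by Friedland [14], with results that depend on the assumed spectrum.

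In this work we improve both steps. Sections 2–4 lower the limit (1) by a factor 1.6. Section 5 replaces Eq. (2) by an inequality that holds for any field outside the core and remains informative at zero field.

## 2. An overview of the data

Both detectors observe $\bar\nu_e+p\to n+e^+$ in liquid scintillator. They are the two experiments with published limits on P below 10⁻⁴. We use only their total event counts. The SK samples are discussed in Section 4.

### 2.1 The KamLAND and Borexino samples

The KamLAND fiducial volume contains (4.6 ± 0.1)×10³¹ protons [1]. The live time is 6082.42 days for neutrino energies of 8.3–9.3 MeV and 6351.80 days for 9.3–30.8 MeV. The coincidence efficiency is 92%, or 73% when the inner balloon of KamLAND-Zen was present. A neural network selection is also applied to data taken before March 2020. Seven candidates survive.

The Borexino sample [7] corresponds to 1.32×10³¹ protons, 2485 days and an efficiency of 0.85. It contains no candidate between 7.8 and 16.8 MeV.

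### 2.2 The solar spectrum and the cross section

For the ⁸B spectrum we take the standard fit $\lambda(E)\propto E^2(15.1-E)^{2.75}$ [15], with energies in MeV. For the cross section we use [16]

$$\sigma=10^{-43}\,{\rm cm^2}\;p_eE_e\,E^{-0.07056+0.02018\ln E-0.001953\ln^3E},\qquad E_e=E-1.293 .$$

Both are listed in Table 1.

**Table 1.** The spectrum, normalized to unit flux above 8.3 MeV, and the cross section in units of 10⁻⁴² cm².

| E (MeV) | 6.8 | 7.8 | 8.8 | 9.8 | 10.8 | 11.8 | 12.8 | 13.8 |
|---|---|---|---|---|---|---|---|---|
| λ | 0.461 | 0.426 | 0.361 | 0.279 | 0.190 | 0.110 | 0.048 | 0.012 |
| σ | 2.77 | 3.84 | 5.08 | 6.48 | 8.03 | 9.74 | 11.60 | 13.60 |
| λσ | 1.27 | 1.64 | 1.84 | 1.80 | 1.53 | 1.07 | 0.56 | 0.16 |

Summing the last row above 8.3 MeV gives a mean cross section of 6.96×10⁻⁴² cm². KamLAND quotes $\bar\sigma=6.88\times10^{-42}$ cm² [4], and we adopt this smaller value. The first MeV of the KamLAND window holds 26% of the signal. Lowering the threshold to 7.8 MeV multiplies the event rate by 1.12 and the flux by 1.21.

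## 3. The solar signal and the backgrounds

With Φ in cm⁻² s⁻¹, the expected number of solar events is SΦ, where

$$S=N_p\,T\,\epsilon\int dE\,\lambda(E)\,\sigma(E). \tag{3}$$

The KamLAND efficiency changes from period to period. Table 2 gives the product of the coincidence efficiency and the network acceptance. It follows from Tables 1 and 2 of Ref. [1], with weights 0.26 and 0.74 for the two energy ranges.

**Table 2.** KamLAND efficiency for the ⁸B spectrum.

| Period | 2002–07 | 2007–11 | 2011–15 | 2015–18 | 2018–20 | 2020–24 |
|---|---|---|---|---|---|---|
| Months | 62 | 51 | 52 | 29 | 22 | 53 |
| ε | 0.63 | 0.74 | 0.56 | 0.68 | 0.54 | 0.73 |
| Network error | 35% | 35% | 15% | 35% | 32% | none |

We weight the periods by calendar length, which gives ε = 0.655. Taking the network errors as fully correlated gives a 24% uncertainty. We raise it to 25% to include, in quadrature, the period weights (5%), the spectrum (3%) and the proton number (2%). The weighted live time is 6281 days. Equation (3) then gives

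$$S_K=0.1125\,(1\pm0.25),\qquad S_B=0.0186 \tag{4}$$

for KamLAND and Borexino.

The second number can be checked against the published Borexino result. Their limit of 2.15 events corresponds to a flux above 7.8 MeV of 1.21×2.15/0.0186 = 140 cm⁻² s⁻¹. The published value is 138 [7].

The KamLAND backgrounds are given in Table 3. The errors add in quadrature to the published ±9.4, so we treat them as independent.

**Table 3.** Expected KamLAND backgrounds $\hat b_i\pm\sigma_i$ [1].

| Source | Events |
|---|---|
| Atmospheric neutral current | 10.1 ± 6.2 |
| Atmospheric charged current | 0.5 ± 0.3 |
| Fast neutrons | 2.5 ± 2.5 |
| Spallation ⁹Li | 1.9 ± 6.6 |
| Reactors | 1.0 ± 0.6 |
| Accidentals | 0.11 ± 0.02 |

No background estimate is needed for Borexino. With zero events observed, its likelihood is $e^{-S_B\Phi}$ times a factor independent of Φ. We do not subtract the DSNB, which is conservative.

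## 4. Results and discussion

Let $s=S_K\Phi$, let κ be a scale factor for the efficiency, and let $m=\kappa s+\sum_ib_i$ with all $b_i\ge0$. The KamLAND likelihood is described by

$$\chi_K^2=2\Big(m-7+7\ln\frac7m\Big)+\sum_i\frac{(b_i-\hat b_i)^2}{\sigma_i^2}+\frac{(\kappa-1)^2}{0.25^2}. \tag{5}$$

At fixed s this is convex in κ and the $b_i$, and its minimum can be found exactly. With $t=1-7/m$, the minimum conditions are

$$b_i=\max(0,\ \hat b_i-\sigma_i^2t),\qquad \kappa=1-0.0625\,s\,t .$$

For 0.044 < t < 0.262, which covers Table 4, only the ⁹Li rate sits at zero. Then $m=M-wt$, with $M=14.21+s$ and $w=45.14+0.0625s^2$. The relation $m(1-t)=7$ gives

$$t=\frac{M+w-\sqrt{(M+w)^2-4w(M-7)}}{2w}, \tag{6}$$

$$\chi^2_K=14\Big[\frac t{1-t}+\ln(1-t)\Big]+wt^2+{\rm const}. \tag{7}$$

Borexino adds $2S_B\Phi$. Its 5% normalization error changes this term by less than 0.01. The best fit is Φ = 0, and the profile is shown in Table 4.

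**Table 4.** The likelihood profile.

| Φ (cm⁻² s⁻¹) | 0 | 10 | 20 | 30 | 37 | 40 | 50 | 60 |
|---|---|---|---|---|---|---|---|---|
| t | 0.1354 | 0.1558 | 0.1754 | 0.1941 | 0.2066 | 0.2118 | 0.2284 | 0.2439 |
| Δχ², KamLAND | 0 | 0.33 | 0.69 | 1.09 | 1.40 | 1.53 | 1.99 | 2.47 |
| Δχ², combined | 0 | 0.70 | 1.44 | 2.21 | 2.77 | 3.02 | 3.85 | 4.70 |

The usual condition Δχ² = 2.71 gives

$$\boxed{\ \Phi<37\ {\rm cm^{-2}s^{-1}},\qquad P<2.2\times10^{-5}\quad(90\%\ {\rm CL}).\ } \tag{8}$$

To make the comparison direct, we convert Φ into P with the ratio of Eq. (1). A total ⁸B flux of 5.25×10⁶ cm⁻² s⁻¹ would raise both the old and the new limit on P by 11%.

The gain comes from the combination, since the KamLAND count alone gives Φ < 65. It depends little on how KamLAND is treated. Assigning the lowest efficiency of Table 2 to every period gives Φ < 40. Replacing Eq. (7) by a parabola $2.71(\Phi/60)^2$ for the 2022 analysis, which used no neural network, also gives 40.

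The limit does profit from a deficit of events, and the threshold 2.71 is the asymptotic one. A prescription less sensitive to deficits is to integrate $e^{-\Delta\chi^2/2}$ with a flat prior. Simpson's rule on Table 4 gives 24.1 for Φ < 60, and the tail adds about 2. The 90% point is then Φ ≃ 55. A fit to the energies of the seven events could move these numbers in either direction.

The SK searches for the DSNB also have some sensitivity, and SK-IV shows a mild excess at 11–17 MeV. We can estimate its effect from the bins 9.3–11.3, 11.3–13.3 and 13.3–17.3 MeV of Ref. [17].

The SK-VI limits are reproduced by a Gaussian truncated at zero, with mean $d=n-b$ and variance $v=n+\sigma_b^2$, where n is the observed count and $b\pm\sigma_b$ the background. This gives observed-to-expected ratios of 0.670, 1.217 and 1.388, against the published 0.671, 1.219 and 1.387. It also fixes the number of events per unit flux.

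For SK-IV we take 2.7 times that response, since the live time is 5.4 times longer at about half the efficiency. We then solve for d and v from the observed and expected limits. Smearing Table 1 with a resolution of 1.4 MeV leads to Table 5.

**Table 5.** Approximate description of the three SK bins.

| Phase | S | d | v |
|---|---|---|---|
| SK-IV | 0.067, 0.055, 0.020 | −3.5, 6.9, 6.9 | 75, 30, 17 |
| SK-VI | 0.025, 0.020, 0.007 | −2.7, 0.9, 0.9 | 11.5, 6.5, 3.3 |

These bins add $-0.032\,\Phi+3.2\times10^{-4}\Phi^2$ to Δχ² and relax the limit to about 46. This is only an estimate, and the Gaussian form somewhat understates the excess. On the other hand, it lets the whole excess count as solar, although SK now reports an indication of the DSNB above 13.3 MeV [18]. The SK-VII data [19] are not included.

## 5. Antineutrino production with no model of the outer field

As in Ref. [10], we keep only μ₁₂ and use the standard decoupling of the third mass state. A fraction $c_{13}^2$ of the $\nu_e$ flux then evolves in the space $(\nu_e',\nu_\mu',\bar\nu_e',\bar\nu_\mu')$ with the Hamiltonian [12]

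$$\mathcal H=\begin{pmatrix}H&\beta J\\ \beta^*J^T&\bar H\end{pmatrix},\quad
H=\begin{pmatrix}V-\frac N2-\delta\cos2\theta_{12}&\delta\sin2\theta_{12}\\ \delta\sin2\theta_{12}&-\frac N2+\delta\cos2\theta_{12}\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Here $\delta=\Delta m^2_{21}/4E$, $V=\sqrt2G_Fc_{13}^2N_e$, $N=\sqrt2G_FN_n$ and $|\beta|=|\mu_{12}|B_\perp$. The matrix $\bar H$ follows from H by reversing the signs of V and N.

We make two assumptions about the field, both confined to the core, r < 0.2R_⊙.

1. It is smooth on scales of order 10⁴ km. This is expected, because smaller structures decay ohmically within the solar age [20].
2. It is weak, |β| ≪ 10⁻¹² eV. The final limit lies thirty times below this scale.

Nothing is assumed about the field outside the core.

### 5.1 The core field

At β = 0 the neutrino levels are $G/2\pm R_-$ and the antineutrino levels are $\bar E_{2,1}=-G/2\pm R_+$, where

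$$G=V-N,\qquad R_\pm^2=\tfrac14V^2\pm V\delta\cos2\theta_{12}+\delta^2 .$$

One has $R_++R_-\ge\max(V,2\delta)$, and therefore $R_+-R_-\le V\cos2\theta_{12}$. A level crossing would thus need $N_n/N_e\ge2s_{12}^2c_{13}^2\simeq0.60$, whereas this ratio stays below 0.5 in the Sun. The absence of crossings is known [10,14], and it allows ordinary perturbation theory.

The eigenvectors of $\bar H$ are $\bar u_1=(\cos\bar\theta,-\sin\bar\theta)$ and $\bar u_2=(\sin\bar\theta,\cos\bar\theta)$, with $\cos2\bar\theta=(V/2+\delta\cos2\theta_{12})/R_+$. To first order in β, each acquires a neutrino component

$$x_j=-\beta\,(H-\bar E_j)^{-1}J\,\bar u_j .$$

Any invertible symmetric 2×2 matrix A satisfies $A^{-1}J=JA/\det A$. Moreover, $(H-\bar E_j)\bar u_j=(H-\bar H)\bar u_j$ and $H-\bar H={\rm diag}(2V-N,-N)$. The electron component of $x_j$ is therefore

$$(x_j)_e=\frac{\beta N\,(\bar u_j)_\mu}{D_j},\qquad D_{2,1}=\det(H-\bar E_{2,1})=(G\mp R_+)^2-R_-^2 .$$

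A newly produced $\nu_e'$ thus occupies the two antineutrino levels with probability

$$W_{\rm field}=|\beta|^2F,\qquad F=N^2\left(\frac{\cos^2\bar\theta}{D_2^2}+\frac{\sin^2\bar\theta}{D_1^2}\right). \tag{9}$$

The yield vanishes without neutrons. This reflects the cancellation between the two conversion paths discussed by Akhmedov, Petcov and Smirnov [21].

We take $s_{12}^2=0.3088$, $s_{13}^2=0.02248$ and $\Delta m_{21}^2=7.537\times10^{-5}$ eV², as in Ref. [10]. At the typical production radius 0.05R_⊙, the densities are $N_e=89$ and $N_n=35$ mol/cm³ [12,22]. In units of 10⁻¹² eV this gives V = 6.640 and N = 2.671, and the values of Table 6. The second term of F contributes about 0.1%.

**Table 6.** The core yield at r = 0.05R_⊙, with level energies in units of 10⁻¹² eV.

| E (MeV) | $R_+$ | $R_-$ | $D_2$ | $\cos^2\bar\theta$ | F |
|---|---|---|---|---|---|
| 8.3 | 4.684 | 3.227 | −9.90 | 0.947 | 0.0689 |
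| 10 | 4.400 | 3.129 | −9.60 | 0.959 | 0.0742 |
| 12 | 4.180 | 3.082 | −9.46 | 0.969 | 0.0773 |
| 14 | 4.031 | 3.069 | −9.41 | 0.976 | 0.0786 |

F is nearly flat in energy, and its average with the weights λσ is $\bar F=0.0743$. At 10 MeV it falls from 0.10 at the solar centre to 0.05 at 0.1R_⊙. We define $B_c^2=\langle FB_\perp^2\rangle/\bar F$, where the average runs over production points, detected energies and time. Then

$$\langle W_{\rm field}\rangle=2.49\times10^{12}\,|\mu_{12}/\mu_B|^2\,(B_c/{\rm kG})^2 . \tag{10}$$

Next we need the state of the beam as it leaves the core. Consider one ray, with normalized production density f(z). Let $e_a(z)$ be the component of $\nu_e'$ along the local eigenstate a, put $y_a=\sqrt f\,e_a$, and let $\Delta_{ab}$ be the level splittings. Propagation in the core is adiabatic, so the density matrix at the exit point $z_1$ is

$$\rho_{ab}=\int dz\;y_ay_b^*\,\exp\Big(-i\int_z^{z_1}\Delta_{ab}\,dz'\Big).$$

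Let g be the smallest splitting. Let ℓ be a length such that $|\Delta_{ab}'/\Delta_{ab}|\le1/\ell$ and $\|y_a'\|\le\|y_a\|/\ell$ in the $L^2$ norm. Production is negligible at the edge of the core, so integration by parts leaves no boundary term. With the Cauchy–Schwarz inequality we find, for a ≠ b,

$$|\rho_{ab}|\le\int dz\,\Big|\Big(\frac{y_ay_b^*}{\Delta_{ab}}\Big)'\Big|\le\frac3{g\ell}\sqrt{\rho_{aa}\rho_{bb}} .$$

Each row has three such entries. Hence $\rho\ge[1-9/(g\ell)]\,{\rm diag}\,\rho$ as a matrix inequality. This error is relative, so it controls even the very small antineutrino populations.

In the core 1/g ≲ 200 km, while ℓ ∼ 3×10⁴ km. The estimate then gives at most 6%, and for smooth profiles each further integration by parts gains another power of 1/(gℓ). We therefore take ρ to be diagonal, as in the ordinary MSW analysis.

### 5.2 Collisions in the plasma

The moment μ₁₂ also flips the helicity when the neutrino scatters on a charge. This process is familiar from supernova cooling by Dirac neutrinos [23]. For Majorana neutrinos in the Sun it produces antineutrinos with almost the original energy.

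For small energy loss, the cross section on a charge Z is [24]

$$\frac{d\sigma}{dq^2}=\sigma_0\Big|\frac{\mu_{12}}{\mu_B}\Big|^2\frac{Z^2}{q^2},\qquad \sigma_0=\frac{\pi\alpha^2}{m_e^2}=2.495\times10^{-25}\ {\rm cm^2}.$$

It is the same for every superposition of $\nu'_e$ and $\nu'_\mu$, because $J^TJ=1$. Plasma correlations multiply it by $q^2/(q^2+k_S^2)$, with $k_S\lesssim9$ keV in the Sun [25]. The integral over $q^2$ is then $\ln(1+q_{\max}^2/k_S^2)$.

For nuclei, $q_{\max}=2E\ge16.6$ MeV, so the logarithm is at least 15.0. Both hydrogen and helium have $Z^2/A=1$. For electrons we keep only q < 0.5 MeV, so that the energy loss stays below 0.25 MeV, and the logarithm is 8.0. There are at least 0.7 electrons per nucleon on average along the path. Deflections do not reduce the flux at the Earth, because the plasma is spherically symmetric.

The solar density is about 150, 126, 87, 57 and 35 g/cm³ at r/R_⊙ = 0, 0.05, 0.10, 0.15 and 0.20 [22]. The radial column of the core is thus 1.27×10¹² g/cm², and off-centre production lowers the mean by about 10%. We use 1.1×10¹² g/cm², or 6.6×10³⁵ nucleons per cm². This gives

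$$W_{\rm coll}\simeq\sigma_0\,(6.6\times10^{35}\,{\rm cm^{-2}})\,(15.0+0.7\times8.0)\Big|\frac{\mu_{12}}{\mu_B}\Big|^2=3.4\times10^{12}\Big|\frac{\mu_{12}}{\mu_B}\Big|^2 . \tag{11}$$

Scattered particles are incoherent with the beam, so this adds to the antineutrino block of ρ. Comparison with Eq. (10) shows that collisions act like a field $B_0=1.17$ kG added in quadrature.

### 5.3 The rest of the Sun

The outer field could in principle turn these antineutrinos back into neutrinos. We now show that it cannot lower their total number.

Whatever that field is, it acts on ρ through some 4×4 unitary matrix $\mathcal S$, which may depend on the ray, the energy and the time. Mass eigenstates reach the Earth incoherently. Since $c_{12}^2>s_{12}^2$,

$$P=c_{13}^4\Big[c_{12}^2(\mathcal S\rho\mathcal S^\dagger)_{\bar1\bar1}+s_{12}^2(\mathcal S\rho\mathcal S^\dagger)_{\bar2\bar2}\Big]\ \ge\ c_{13}^4s_{12}^2\,{\rm tr}(\rho\,\Pi),$$

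where $\Pi=\mathcal S^\dagger\big(|\bar\nu_1\rangle\langle\bar\nu_1|+|\bar\nu_2\rangle\langle\bar\nu_2|\big)\mathcal S$ is a projector of rank two.

In the eigenbasis of ρ, the diagonal entries of Π lie between 0 and 1 and add up to 2. Hence tr(ρΠ) is at least the sum of the two smallest eigenvalues of ρ. This is Ky Fan's minimum principle [26].

The two neutrino eigenvalues are the usual MSW populations, and the smaller of them is about 0.03 or more at ⁸B energies. By assumption 2, the antineutrino eigenvalues are much smaller. They are therefore the two smallest, and

$$P\ \ge\ c_{13}^4s_{12}^2\,\big(\langle W_{\rm field}\rangle+W_{\rm coll}\big). \tag{12}$$

This step is exact to all orders in the outer field. Physically, a field that returned the antineutrinos to the neutrino states would have to displace the larger populations already there.

The field term in Eq. (12) cannot be improved. If the field dies out smoothly within the radiative zone, the upper antineutrino level leaves the Sun as $\bar\nu_2$, and that term is attained to within a few parts in a thousand.

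### 5.4 Limits on the magnetic moment

With $c_{13}^4s_{12}^2=0.295$, Eq. (12) becomes

$$P\ \ge\ 0.73\times10^{-10}\,\Big|\frac{\mu_{12}}{10^{-12}\mu_B}\Big|^2\,\frac{B_c^2+B_0^2}{(10\ {\rm kG})^2}. \tag{13}$$

We have neglected Earth matter effects, which change P by a few per cent.

The coefficient is smaller than C in Eq. (2), and the reason can be identified. The analytic treatment of Ref. [12] omits the $\bar\nu_e'$ amplitude inside the Sun. The antineutrino then leaves the surface as $\bar\nu_\mu'$ and is detected with weight $\frac12\sin^22\theta_{12}=0.427$. In fact it follows its matter eigenstate and leaves as $\bar\nu_2$, with weight $s_{12}^2=0.309$. Our coefficient at 12 MeV is 0.76×10⁻¹⁰, and multiplying it by 0.427/0.309 recovers the 1.1×10⁻¹⁰ of Ref. [12]. The default numerical calculation of that paper uses a field extending to the surface, for which Eq. (13) is only a lower bound.

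Equations (8) and (13) give

$$\boxed{\ |\mu_{12}|\,\big(B_c^2+B_0^2\big)^{1/2}<5.5\times10^{-9}\ \mu_B\,{\rm kG}=3.2\times10^{-20}\ {\rm MeV}\quad(90\%\ {\rm CL}).\ } \tag{14}$$

Bounds should be compared at equal C. With the coefficients of Refs. [11] and [12], our flux limit would give about 3.9×10⁻⁹ and 4.5×10⁻⁹ μ_B kG, both below the published values. With the corrected coefficient, the earlier limit (1) gives 6.9×10⁻⁹ μ_B kG. The number in Eq. (14) is slightly above the published 5×10⁻⁹ because the latter overestimates the core yield.

For a core field near the largest allowed value, about 7 MG [20], Eq. (14) gives |μ₁₂| < 8×10⁻¹³ μ_B. For $B_c$ below 1.2 kG, collisions are the main source of antineutrinos in the core. With no field at all one still has |μ₁₂| < 4.7×10⁻⁹ μ_B. This last number is far weaker than the direct limit of 6.4×10⁻¹² μ_B on the effective moment [27]. To our knowledge, it is the first bound from solar antineutrinos that does not require a solar magnetic field to exist.

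In the chaotic-layer model of Ref. [3], μB scales as √P, and Eq. (8) would give μB ≲ 10⁻²² MeV. We do not adopt this figure. The white-noise formula behind it needs a correlation length below 2E/Δm²₂₁ ≃ 50 km [13,14], whereas that model takes 1000 km.

## 6. Conclusions

The full KamLAND sample and the Borexino data together limit the solar antineutrino flux to Φ < 37 cm⁻² s⁻¹ above 8.3 MeV, or P < 2.2×10⁻⁵ at 90% CL. This is 1.6 times below the best published limit and 70 to 90 times below the 95% CL forecast of Ref. [3]. The gain over the published limit is smaller with a flat prior (P < 3.2×10⁻⁵) or with our approximate treatment of SK (P ≲ 3×10⁻⁵).

The antineutrino yield of the solar core is given by Eq. (9) for a smooth field and by Eq. (11) for collisions. Unitarity prevents any outer field from removing it. The limit $|\mu_{12}|(B_c^2+B_0^2)^{1/2}<5.5\times10^{-9}\mu_B$ kG therefore needs no model of the convective zone. Forecasts based on C = 1.1×10⁻¹⁰ should have their reach in μ₁₂B relaxed by a factor 1.2 if they are to refer to the core field alone.

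## References

[1] D. Chernyak et al. (KamLAND), arXiv:2606.29381.

[2] J. Schechter and J. W. F. Valle, Phys. Rev. D 24 (1981) 1883; C.-S. Lim and W. J. Marciano, Phys. Rev. D 37 (1988) 1368; E. Kh. Akhmedov, Phys. Lett. B 213 (1988) 64.

[3] P. Aliani, V. Antonelli, M. Picariello and E. Torrente-Lujan, arXiv:hep-ph/0208089.

[4] K. Eguchi et al. (KamLAND), Phys. Rev. Lett. 92 (2004) 071301.

[5] A. Gando et al. (KamLAND), Astrophys. J. 745 (2012) 193.

[6] S. Abe et al. (KamLAND), Astrophys. J. 925 (2022) 14.

[7] M. Agostini et al. (Borexino), Astropart. Phys. 125 (2021) 102509.

[8] K. Abe et al. (Super-Kamiokande), Astropart. Phys. 139 (2022) 102702.

[9] C. V. Ventura and S. J. Panibra Churata, arXiv:2601.03502.

[10] P. Bakhti, S. Jana, C.-F. Kong, S. Shin and S. Yun, arXiv:2609.14446.

[11] E. Kh. Akhmedov and J. Pulido, Phys. Lett. B 553 (2003) 7.

[12] E. Akhmedov and P. Martínez-Miravé, arXiv:2207.04516.

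[13] O. G. Miranda, T. I. Rashba, A. I. Rez and J. W. F. Valle, arXiv:hep-ph/0311014 and arXiv:hep-ph/0406066.

[14] A. Friedland, arXiv:hep-ph/0505165.

[15] J. N. Bahcall and B. R. Holstein, Phys. Rev. C 33 (1986) 2121; G. G. Raffelt, *Stars as Laboratories for Fundamental Physics* (Chicago, 1996).

[16] A. Strumia and F. Vissani, Phys. Lett. B 564 (2003) 42.

[17] M. Harada et al. (Super-Kamiokande), arXiv:2305.05135, Tables 1 and 2. The SK-IV analysis is K. Abe et al., arXiv:2109.11174.

[18] K. Abe et al. (Super-Kamiokande), arXiv:2610.35619.

[19] K. Abe et al. (Super-Kamiokande), arXiv:2511.02222.

[20] A. Friedland and A. Gruzinov, Astrophys. J. 601 (2004) 570.

[21] E. Kh. Akhmedov, S. T. Petcov and A. Yu. Smirnov, Phys. Rev. D 48 (1993) 2167.

[22] N. Vinyoles et al., Astrophys. J. 835 (2017) 202.

[23] R. Barbieri and R. N. Mohapatra, Phys. Rev. Lett. 61 (1988) 27.

[24] P. Vogel and J. Engel, Phys. Rev. D 39 (1989) 3378.

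[25] G. G. Raffelt, Phys. Rev. D 33 (1986) 897.

[26] K. Fan, Proc. Natl. Acad. Sci. USA 35 (1949) 652.

[27] E. Aprile et al. (XENON), Phys. Rev. Lett. 129 (2022) 161805.
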